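# The Cost of Acyclicity: Optimal Numbers of Virtual Channels for Fully Adaptive Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical way to prove a routing scheme deadlock-free is to show that its channel dependency graph is acyclic. We determine how many virtual channels this requires when packets may follow all shortest paths of an $n$-dimensional network of radix $k$. On meshes of large radix, the minimum is exactly $2^{n+1}-2$ channels per router. This confirms the exponential cost observed since the work of Linder and Harden (1991), and shows that the previously reported minimum of $(n+1)2^{n-1}$ is too high for every $n\ge3$. On tori of large radix, the minimum is $(1+o(1))\,n2^n$. The behavior changes near $k=2^n$: for $k\le 2^{(1-\varepsilon)n}$, which includes hypercubes, the minimum is $\Theta_\varepsilon(n^2k)$, so counting hops is optimal. Our lower bounds hold for all acyclic schemes, with no assumption of symmetry or locality.

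## 1 Introduction

Parallel machines and networks-on-chip move packets through routers with finite buffers. Packets that hold buffers while waiting for each other can deadlock. The standard remedy, due to Dally and Seitz [DS87], divides each link into *virtual channels* and restricts their use so that the dependencies between channels are acyclic. In this paper, we study the cost of this remedy for *fully adaptive* routing, in which a packet may take any shortest path to its destination.

**Acyclic schemes.** Two constructions are classical. Linder and Harden [LH91] sort packets into $2^{n-1}$ virtual networks according to their direction of travel. This takes $(n+1)2^{n-1}$ channels per router on an $n$-dimensional mesh, and $\Theta(n^22^n)$ on a torus. Alternatively, a packet can move to a fresh channel at every hop [Gop85, BC93], which takes $O(n^2k)$ channels per router at radix $k$.

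**The exponential cost.** Much later work avoids these costs, either by giving up full adaptivity [CK95, GN94] or by giving up acyclicity [Dua93, SJ93]. Ebrahimi and Daneshtalab [ED17] report $(n+1)2^{n-1}$ as the minimum for fully adaptive acyclic routing, but their argument concerns designs of a particular partitioned form. To our knowledge, no superlinear lower bound has been proved for arbitrary acyclic schemes. We thus address the following question:

> *How many virtual channels does fully adaptive routing need, if the channel dependency graph must be acyclic?*

**Contributions.** Write $M(n,k)$ and $T(n,k)$ for the least possible number of channels per router on the mesh and on the torus, respectively. We establish the following:

1. For every $n$ and all sufficiently large $k$, we have $M(n,k)=2^{n+1}-2$ (Theorem 5.4).
2. For all $k$ sufficiently large in terms of $n$, we have $T(n,k)=\big(1+O(\tfrac{\log n}{\sqrt n})\big)\,n2^n$ (Theorem 5.7).
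3. Up to constant factors, these values already hold for $k\ge2^n$ and $k\ge n2^n$, respectively (Theorem 6.1).
4. For $k\le2^{(1-\varepsilon)n}$, both quantities are $\Theta_\varepsilon(n^2k)$ (Theorem 6.3).

With cyclic dependencies, $4n-2$ channels per router suffice on meshes [SJ93]. Our results therefore also separate the two approaches to deadlock-freedom exponentially.

**Organization.** Section 2 illustrates the problem by example. Section 3 defines routing schemes and gives the upper bounds. Section 4 introduces potentials, the tool behind all our lower bounds. Section 5 treats large radix, and Section 6 locates the threshold between the two regimes. Section 7 discusses related work and Section 8 concludes.

## 2 Motivating Example: Fourteen Channels in Three Dimensions

On a line, two channels per router suffice, one for each direction.

In the plane, we split packets into those that never move west and the rest. Each class gets one horizontal channel and a private copy of the scheme for the line, which it uses vertically. A dependency cycle within a class cannot contain the horizontal channel, because the class has no way back. The cycle would then lie on a vertical line, which is impossible. This is the known *double-y* scheme, with $2(1+2)=6$ channels.

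The step can be repeated. In three dimensions, each class gets one $X$-channel and a private copy of the planar scheme. This takes $2(1+6)=14$ channels, against $16$ in [LH91, ED17]. If the two copies use $Y$ and $Z$ in opposite roles, the links in the three dimensions carry $1$, $3$, and $3$ channels.

The difficulty is to show that nothing does better. A scheme may treat each router differently, and may let packets change class on the way. We will show that almost every router of a large mesh nevertheless pays the full price.

## 3 Routing Schemes

### 3.1 The Model

We write $[n]=\{1,\dots,n\}$ and $e_1,\dots,e_n$ for the unit vectors. Logarithms are binary, except for $\ln$.

The *mesh* of dimension $n\ge 1$ and radix $k\ge2$ has *routers* $\{0,\dots,k-1\}^n$, with a directed *link* $x\to x\pm e_i$ whenever both ends are routers. The *hypercube* is the mesh of radix $2$. The *torus* of radix $k\ge3$ is defined in the same way on $\mathbb Z_k^n$. For tori, we write $h=\lfloor k/2\rfloor$.

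Given a *sign vector* $\sigma\in\{-1,+1\}^n$, a *$\sigma$-path* is a path whose steps are all of the form $\sigma_ie_i$. The shortest paths of the mesh are exactly the $\sigma$-paths, for all $\sigma$. Those of the torus are the $\sigma$-paths with at most $h$ steps in each dimension.

**Definition 3.1 (Scheme).** A *scheme* equips each link with a finite set of *channels*, and specifies a set of *routes*: sequences of channels whose links form a walk. We require two properties:

- *Full adaptivity.* Every shortest path is the sequence of links of some route.
- *Acyclicity.* The graph with an edge $c\to c'$ whenever $c'$ directly follows $c$ in a route has no cycle.

The *cost* of a router is the number of channels on its outgoing links. The cost of a scheme is the largest cost of a router. We write $M(n,k)$ and $T(n,k)$ for the least cost of a scheme on the mesh and on the torus.

This definition is deliberately permissive. Links may have different numbers of channels, the choice of channels may depend on the entire path, and non-minimal routes are allowed.

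Giving the $r$-th hop of every path the $r$-th channel of its link yields the hop-counting scheme, so
$$M(n,k),\ T(n,k)\le 2n^2k. \tag{1}$$
The shortest paths of the submesh $\{0,\dots,h\}^n$ are also shortest in the torus. Restricting a scheme to them gives
$$T(n,k)\ge M(n,h+1). \tag{2}$$

### 3.2 Tree Schemes

We now generalize the construction of Section 2.

**Definition 3.2 (Dimension Tree).** A *dimension tree* is a complete binary tree of depth $n$. Its internal vertices are labeled with dimensions, with no repetition along a branch. The two edges below each internal vertex have signs $-1$ and $+1$.

A sign vector $\sigma$ determines a branch, by following the sign $\sigma_i$ at a vertex labeled $i$. We write $f(\sigma,i)$ for the edge of this branch directly below the vertex labeled $i$.

**Proposition 3.3.** For all $n$ and $k$, we have $M(n,k)\le2^{n+1}-2$.

*Proof.* Fix a dimension tree; it has $2^{n+1}-2$ edges. For each router $x$ and each tree edge $f$ of sign $s$ below a vertex labeled $i$, put a channel $(x,f)$ on the link $x\to x+se_i$, if that link exists.

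A packet at $x$ with destination $z$ sets $\sigma_i=+1$ if $z_i\ge x_i$, and $\sigma_i=-1$ otherwise. It may move in any dimension $i$ with $z_i\ne x_i$, using the channel $(x,f(\sigma,i))$. This permits every shortest path.

For acyclicity, let $(i_1,s_1),\dots,(i_d,s_d)$ be the labels and signs from the root down to and including $f$. Give $(x,f)$ the *key*
$$\big(s_1,\ s_1x_{i_1},\ \dots,\ s_{d-1},\ s_{d-1}x_{i_{d-1}},\ s_d,\ s_dx_{i_d}+\tfrac12\big),$$
padded with zeros to length $2n$. We show that keys increase lexicographically along routes.

Suppose a packet moves in dimension $i=i_d$ and then in dimension $j$. In between, $\sigma$ is unchanged, except that $\sigma_i$ may turn from $-1$ into $+1$. There are two cases:

- If $j=i_{d'}$ with $d'<d$, the keys agree on their first $2d'-1$ entries, and the next entry grows by $\frac12$.
- Otherwise, the keys agree on their first $2d-2$ entries. Either entry $2d-1$ grows, or it is unchanged and entry $2d$ grows by at least $\frac12$. ∎

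The keys also increase along a $\sigma$-path if $\sigma$ is kept fixed throughout. We use this variant on the torus, together with the usual counting of wraparound links [DS87, LH91].

**Proposition 3.4.** For all $n$ and $k$, we have $T(n,k)\le(n+3)2^n-2n-3$.

*Proof.* Use the tree whose $d$-th level is labeled $d$. A packet fixes $\sigma$ at its source, and counts the number $\lambda$ of *wraparound* links (between coordinates $k-1$ and $0$) that it has traversed. It uses the channels $(x,f(\sigma,i),\lambda)$.

Order channels by $\lambda$, then put wraparound links after the others, and then use the key above. After a wraparound link, $\lambda$ increases. After any other link, the next link either wraps around or has a larger key. Hence the scheme is acyclic.

It remains to count the values of $\lambda$ that occur. A shortest path wraps around at most once per dimension. If it has done so in dimension $i$ and is now at $x$, then $x_i\le h-1$ in case $\sigma_i=+1$, and $x_i\ge k-h$ in case $\sigma_i=-1$. For a given $x_i$, at most one sign meets its condition.

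A tree edge at depth $d$ fixes the first $d$ signs. If $b$ of them meet their condition, then $0\le\lambda\le b+n-d$. The average of $b$ over the $2^d$ edges at depth $d$ is at most $d/2$. The cost of $x$ is therefore at most
$$\sum_{d=1}^n2^d\big(n+1-\tfrac d2\big)=(n+3)2^n-2n-3.\qquad∎$$

## 4 Potentials

Fix an arbitrary scheme. By acyclicity, we can identify its channels with distinct positive integers that increase along every route. We do so in all lower bound proofs.

**Definition 4.1 (Arrival Time).** The *arrival time* $\mathrm{arr}(P)$ of a shortest path $P$ is defined inductively. The empty path has arrival time $0$. If $P$ consists of $P'$ followed by a link $\ell$, then $\mathrm{arr}(P)$ is the least channel on $\ell$ that exceeds $\mathrm{arr}(P')$.

Such a channel always exists. Indeed, take a route along $P$. By induction, each prefix of $P$ has an arrival time no larger than the corresponding channel of that route.

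**Definition 4.2 (Potential).** A function $G$ from routers to $\mathbb N$ *climbs* along a link $x\to y$ if the link carries a channel $c$ with $G(x)<c\le G(y)$. A *box* is a product of intervals of coordinates. A *potential of sign $\sigma$* on a box is a function that climbs along every link $x\to x+\sigma_ie_i$ inside the box.

All our potentials arise as follows. For each router $x$, choose a nonempty set $\mathcal P(x)$ of shortest paths ending at $x$, and let $G(x)$ be their largest arrival time. If $P\ell\in\mathcal P(y)$ for all $P\in\mathcal P(x)$, then $G$ climbs along $\ell:x\to y$. To see this, extend a path that attains $G(x)$. Also, $G(x)$ is either $0$ or a channel on a link entering $x$.

**Example 4.3.** On the mesh, let $G_\sigma(x)$ be the largest arrival time of a $\sigma$-path ending at $x$. Then $G_\sigma$ is a potential of sign $\sigma$ on the whole mesh.

We compare potentials by the channels that separate them. The *position* of $G$ at $x$ is the number of channels leaving $x$ that are at most $G(x)$. Two numbers $a\le b$ are *$i$-close at $x$* if no channel leaving $x$ in dimension $i$ lies in $(a,b]$; we regard this relation as symmetric.

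**Lemma 4.4.** If $G$ climbs along a link $x\to y$ of dimension $i$, and $a$ is $i$-close to $G(x)$ at $x$, then $a<G(y)$.

*Proof.* The link carries a channel $c$ with $G(x)<c\le G(y)$. By closeness, $c\le a$ is impossible. ∎

## 5 Sharp Bounds for Large Radix

The proofs in this section rely on the following auxiliary results:

- Lemma 5.2 shows that, at almost every router, potentials with nearby positions have similar signs.
- Lemma 5.3 turns this into a count of channels.
- Lemma 5.6 shows that the rings of a torus produce many potentials of each sign.

### 5.1 Clusters

**Definition 5.1 (Cluster).** Let $g\ge0$ be an integer. A nonempty family of potentials is a *$g$-cluster at $x$* if consecutive entries in the sorted list of its positions at $x$ differ by at most $g$. The family *splits* dimension $i$ if it has members of both signs in that dimension.

We need the following form of a theorem of Erdős [Erd64]. *For all $n$, $R$, and $\delta>0$, and all sufficiently large $m$, every subset of $[m]^n$ with at least $\delta m^n$ points contains a product $X_1\times\dots\times X_n$ with $|X_i|=R$ for all $i$.*

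**Lemma 5.2 (Clusters).** Fix $n$, $N$, and $\delta>0$, and let $m$ be sufficiently large. Suppose given $N$ potentials on a box $B$ whose sides all have length $m$. Then all but $\delta m^n$ routers $x\in B$ are *regular*, in the following sense:

1. all $2n$ neighbors of $x$ exist and lie in $B$; and
2. for every $g\ge0$, every $g$-cluster at $x$ of the given potentials splits at most $g$ dimensions.

*Proof.* For large $m$, at most $\delta m^n/2$ routers violate (1). Suppose, for contradiction, that more than $\delta m^n/2$ routers satisfy (1) and violate (2).

Consider such a router $x$. It has a $g$-cluster $G_1,\dots,G_r$, listed by position, that splits a set $J$ of more than $g$ dimensions. In particular, $r\ge2$. At most $g$ channels leaving $x$ separate $G_a(x)$ from $G_{a+1}(x)$. Hence, for each $a<r$, these two values are $j_a$-close for some $j_a\in J$.

The number of possible tuples $(G_1,\dots,G_r;\,J;\,j_1,\dots,j_{r-1})$ is bounded in terms of $n$ and $N$. So one tuple occurs at a positive fraction of the routers, and this fraction does not depend on $m$. By Erdős's theorem, the tuple occurs throughout a product $X_1\times\dots\times X_n$ with $|X_i|=8N+1$.

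Enumerate each $X_i$ in increasing order, and so identify this product with the grid $[8N+1]^n$. Let $\sigma^a$ be the sign of $G_a$. For $u$ in the grid, and as long as the right-hand side refers to a point of the grid, we have
$$G_a(u)<G_b(u+\sigma^b_je_j) \tag{3}$$
in each of the following two cases:

- $a=b$ and $j$ is arbitrary, because $G_b$ is a potential.
- $|a-b|=1$ and $j=j_{\min(a,b)}$. Here Lemma 4.4 covers the first link in direction $\sigma_j^be_j$, and $G_b$ keeps increasing until the next grid point.

We view (3) as a *move* from $(a,u)$ to $(b,u+\sigma^b_je_j)$. Using moves of the second kind, let the index run through $1,2,\dots,r,\dots,2,1$. The total displacement $v$ is supported on $J$, and $\|v\|_1\le2(r-1)$.

Every $j\in J$ is split. So, if $v_j\ne0$, some index $a$ has $\sigma^a_j$ opposite to the sign of $v_j$. At a visit to $a$, insert $|v_j|$ moves of the first kind in dimension $j$.

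The resulting sequence is nonempty, has fewer than $4N$ moves, and has displacement zero. Started at the center $u$ of the grid, it stays inside the grid. Chaining (3) along it gives $G_1(u)<G_1(u)$, a contradiction. ∎

**Lemma 5.3 (Counting).** Suppose $L\geq 1$ potentials have positions $p_1\le\dots\le p_L$ at $x$. If, for $0\le g\le\gamma$, every $g$-cluster among them has at most $2^g$ members, then
$$p_L-p_1\ge\sum_{g=0}^{\gamma}\Big(\frac L{2^g}-1\Big).$$

*Proof.* Cutting the list at all gaps larger than $g$ leaves $g$-clusters. Hence there are at least $L/2^g-1$ such gaps. Finally, $p_L-p_1$ equals the sum, over all $g\ge0$, of the number of gaps larger than $g$. ∎

### 5.2 Meshes

**Theorem 5.4 (Meshes).** For every $n$ and all sufficiently large $k$,
$$M(n,k)=2^{n+1}-2.$$
Moreover, as $k\to\infty$, in every scheme all but a vanishing fraction of the routers have cost at least $2^{n+1}-2$.

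*Proof.* The upper bound is Proposition 3.3. For the lower bound, apply Lemma 5.2 to the $2^n$ potentials $G_\sigma$ of Example 4.3, and let $x$ be regular.

These potentials have distinct signs. A $g$-cluster splits at most $g$ dimensions, so it has at most $2^g$ members. Lemma 5.3 with $L=2^n$ and $\gamma=n-1$ shows that the largest position at $x$ is at least $2^{n+1}-2-n$.

A potential in that position climbs along $n$ links leaving $x$. This yields $n$ further channels, all larger than its value at $x$. ∎

The same result settles the number of channels per link.

**Corollary 5.5.** For $k$ sufficiently large in terms of $n$, the least possible maximum number of channels on a link of the mesh is $(1+o(1))\,2^n/n$ as $n\to\infty$.

*Proof.* A router has at most $2n$ outgoing links, so Theorem 5.4 gives the lower bound.

In a tree scheme, a link of dimension $i$ has one channel per tree vertex labeled $i$. Label the first $a=\lceil2\log n\rceil$ levels with $1,\dots,a$. Label the levels of each of the $2^a$ remaining subtrees with a cyclic shift of $(a+1,\dots,n)$, using the shifts as evenly as possible. Each label $i\le a$ occurs at most $2^a$ times. Each other label occurs at most $\lceil2^a/(n-a)\rceil\,2^{n-a}=(1+o(1))2^n/n$ times. ∎

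### 5.3 Tori

A potential cannot increase all the way around a ring, so on the torus we define potentials locally.

Fix an integer $m$ with $1\le m\le k/8$. Cut $\mathbb Z_k$ into *blocks* of $m$ consecutive coordinates, of which the last may be shorter. A *cell* is a product of blocks.

Given $\sigma$ and $x$, let $o_i(x)\le m-1$ be the number of coordinates that precede $x_i$ within its block, in direction $\sigma_i$. For $A\subseteq[n]$, let $G_{\sigma,A}(x)$ be the largest arrival time of a $\sigma$-path that ends at $x$ and has

- at most $o_i(x)$ steps in each dimension $i\notin A$, and
- at most $o_i(x)+h-m$ steps in each dimension $i\in A$.

These are shortest paths. A step $\sigma_ie_i$ inside a cell increases $o_i$ by one, so $G_{\sigma,A}$ is a potential of sign $\sigma$ on each cell. Also, $G_{\sigma,A}(x)$ is nondecreasing in $A$.

**Lemma 5.6 (Rings).** Let $j\notin A$. On every ring of dimension $j$, at least $h-2m$ routers $x$ satisfy
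$$G_{\sigma,A\cup\{j\}}(x)>G_{\sigma,A}(y)\quad\text{for all }y\text{ on the ring}. \tag{4}$$

*Proof.* Let $z$ maximize $G_{\sigma,A}$ on the ring, and take a path that attains $G_{\sigma,A}(z)$. Extend it by $s$ steps $\sigma_je_j$, where $1\le s\le h-2m$, to reach a router $x$.

The extended path has fewer than $h-m$ steps in dimension $j$, and $o_i(x)=o_i(z)$ for $i\ne j$. It therefore counts towards $G_{\sigma,A\cup\{j\}}(x)$. Its arrival time exceeds $G_{\sigma,A}(z)$. ∎

**Theorem 5.7 (Tori).** There is an absolute constant $K$ such that, for every $n\ge2$ and all sufficiently large $k$,
$$\Big(1-\frac{K\log n}{\sqrt n}\Big)\,n2^n\ \le\ T(n,k)\ \le\ (n+3)2^n-2n-3.$$

*Proof.* The upper bound is Proposition 3.4. For the lower bound we may assume that $n$ is large, by increasing $K$.

Let $m=\lfloor\sqrt k\rfloor$ and $t=\lceil\sqrt n\rceil$. Apply Lemma 5.2 to the $4^n$ potentials $G_{\sigma,A}$ on each cell whose sides all have length $m$. Routers in other cells count as irregular. The fraction $\eta$ of irregular routers tends to $0$ as $k\to\infty$.

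*Step 1: many well-separated potentials.* Choose, independently and uniformly, a router $x$ and an ordering $j_1,\dots,j_n$ of the dimensions. Let $A_r=\{j_1,\dots,j_r\}$. Call $(\sigma,r)$ a *jump* if $x$ is regular and the position of $G_{\sigma,A_r}$ at $x$ exceeds that of $G_{\sigma,A_{r-1}}$ by at least $t$.

Fix $\sigma$ and $r$, and write $G=G_{\sigma,A_{r-1}}$ and $j=j_r$. For regular $x$, let $c_i$ be the least channel on $x\to x+\sigma_ie_i$ that exceeds $G(x)$. If $x$ satisfies (4) for $A=A_{r-1}$, then
$$c_j\le G(x+\sigma_je_j)<G_{\sigma,A_r}(x).$$
In that case $(\sigma,r)$ is a jump, unless $c_j$ is among the $t-1$ smallest of $c_1,\dots,c_n$.

Given $x$ and $A_{r-1}$, the dimension $j$ is uniform among $n-r+1$ candidates. By Lemma 5.6, the probability of a jump is thus at least
$$\frac{h-2m}k-\eta-\frac{t}{n-r+1}.$$
The first term tends to $\frac12$ as $k\to\infty$. Summing over $\sigma$ and $r$, we find for large $k$ an outcome with $x$ regular and with
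$$L\ge2^n\big(\tfrac n2-1-t(1+\ln n)\big)$$
jumps.

*Step 2: counting.* Consider the $L$ potentials $G_{\sigma,A_r}$ for which $(\sigma,r)$ is a jump. Any two of them with the same sign have positions at least $t$ apart.

Let $\gamma$ be the largest integer with $\gamma2^\gamma<t$, and let $g\le\gamma$. Suppose a $g$-cluster has more than $2^g$ members, and take $2^g+1$ consecutive ones. By regularity, they have at most $2^g$ different signs. So two of them have the same sign, and their positions differ by at most $g2^g<t$. This is impossible.

Lemma 5.3 now shows that the cost of $x$ is at least $L(2-2^{-\gamma})-\gamma-1$. Since $\gamma\le\log t$ and $(\gamma+1)2^{\gamma+1}\ge t$, we have $2^{-\gamma}=O(\log n/\sqrt n)$. The bound follows. ∎

## 6 The Threshold

The radix required by Erdős's theorem is very large. We now give up constant factors in exchange for explicit ranges of $k$.

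### 6.1 Above the Threshold

**Theorem 6.1.** For all $n$ and $k$,
$$M(n,k)\ge\frac{2^nk}{2^n+k}-1.$$
Hence $M(n,k)=\Theta(2^n)$ for $k\ge2^n$. Moreover, $T(n,k)=\Theta(n2^n)$ for $k\ge n2^n$.

*Proof.* The upper bounds are Propositions 3.3 and 3.4.

For the lower bounds, we select a family of $Q(x)$ potentials at each router $x$. Let $D(x)$ be the number of distinct values they take at $x$. Let $W(x)$ be the number of ordered pairs of them, diagonal included, that have equal values at $x$. Then $Q^2\le DW$ pointwise. For uniform $x$, the Cauchy–Schwarz inequality gives
$$\mathbb E D\ge(\mathbb EQ)^2/\,\mathbb EW.$$
Nonzero values are channels entering $x$. The average numbers of entering and leaving channels are equal, so the cost is at least $\mathbb ED-1$.

Two potentials whose signs differ in dimension $i$ agree at most once on each line of dimension $i$ in their box, because one increases and the other decreases.

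- On the mesh, select all $G_\sigma$. Then $Q=2^n$ and $\mathbb EW\le2^n+4^n/k$, which gives the stated bound.
- On the torus, we may assume $k\ge16$, since otherwise $n\le2$. Take $m=\lfloor k/8\rfloor$, so that there are at most $16$ blocks and $h-2m\ge k/8$. Select $G_{\sigma,[r]}$ at $x$ whenever $G_{\sigma,[r]}(x)>G_{\sigma,[r-1]}(x)$. By Lemma 5.6, $\mathbb EQ\ge n2^n/8$. Selected potentials of equal sign have distinct values, so $\mathbb EW\le n2^n+16(n2^n)^2/k\le17n2^n$. Hence $\mathbb ED=\Omega(n2^n)$. ∎

### 6.2 Hypercubes

**Proposition 6.2.** In every scheme on the hypercube, the average link carries at least $(n+3)/4$ channels. Hence $M(n,k)\ge n(n+3)/4$ for all $k\ge2$.

*Proof.* Write $x^i$ for the neighbor of $x$ in dimension $i$. Let $G_A(x)$ be the largest arrival time of a shortest path that ends at $x$ and uses only dimensions in $A$.

For $i\notin A$, let $N_A(x,i)$ count the channels on $x\to x^i$ that are at most $G_A(x)$. Let $c_A(x,i)$ be the least channel on that link that exceeds $G_A(x)$. Extending a path that attains $G_A(x)$ shows that this channel exists, and that $c_A(x,i)\le G_{A\cup\{i\}}(x^i)$.

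For distinct $i,j\notin A$, call the turn $x^j\to x\to x^i$ a *descent* if $c_A(x^j,j)>c_A(x,i)$. In that case $G_{A\cup\{j\}}(x)>c_A(x,i)$, and so
$$N_{A\cup\{j\}}(x,i)\ge N_A(x,i)+1.$$
For other turns, the same holds without the term $+1$. The turns outside $A$ are partitioned into directed $4$-cycles, each of which contains a descent. So at least a quarter of these turns are descents.

Let $\nu_a$ be the average of $N_A(x,i)$ over all $x$, all $A$ of size $a$, and all $i\notin A$. We have shown that $\nu_{a+1}\ge\nu_a+\frac14$ for $0\le a\le n-2$. The average link carries at least $\nu_{n-1}+1\ge(n+3)/4$ channels.

The last claim follows by restricting a scheme on the mesh to $\{0,1\}^n$. ∎

### 6.3 Below the Threshold

**Theorem 6.3 (Hop Counting is Optimal).** Let $0<\varepsilon<1$. For $k\le2^{(1-\varepsilon)n}$, both $M(n,k)$ and $T(n,k)$ are $\Theta_\varepsilon(n^2k)$.

The proof compares two random mixtures of the potentials $G_\sigma$ on the mesh. It relies on three lemmas:

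- Lemma 6.4 shows that few dimensions are *pivotal* for the comparison.
- Lemma 6.5 shows that a *tie* in some dimension makes that dimension pivotal along a long stretch of a line.
- Lemma 6.6 shows that few channels force many ties.

A *type* is a vector $\tau\in\{-1,+1,*\}^n$. Let $G_\tau$ be the pointwise maximum of the $G_\sigma$ for which $\sigma$ agrees with $\tau$ outside its stars. If $\tau_i\ne*$, then $G_\tau$ climbs along every link in direction $\tau_ie_i$.

Let $q=\lceil\varepsilon n/8\rceil$. To draw a random type, choose $a$ uniformly from $\{0,\dots,q-1\}$, place stars on a uniform set of $a$ dimensions, and choose the other signs independently and uniformly.

Let $\tau,\tau'$ be independent random types with star sets $A,A'$, and let $x$ be an independent uniform router. For $i\notin A\cup A'$, write $u^\pm$ for $G_\tau$ with $\tau_i$ set to $\pm1$. Write $v^\pm$ for $G_{\tau'}$ with $\tau'_i$ set to $\pm1$. We use $[\,\cdot\,]$ for truth values. Such a dimension $i$ is

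- *pivotal* at $x$ if $[u^+(x)>v^-(x)]\ne[u^-(x)>v^+(x)]$;
- *tied* at $x$ if $u^+(x)$ and $v^-(x)$ are $i$-close at $x$.

Dimensions in $A\cup A'$ are neither pivotal nor tied.

**Lemma 6.4.** $\sum_i\Pr[i\text{ is pivotal}]\le64/\varepsilon$.

*Proof.* If $i$ is pivotal, then $i\notin A\cup A'$ and one of the following holds at $x$:
$$E_i:\ [u^+>v^-]\ne[u^-\!>v^-],\qquad\qquad F_i:\ [u^-\!>v^-]\ne[u^-\!>v^+].$$
We include the condition $i\notin A\cup A'$ in both events.

For $0\le a,a'\le q$, let $\Phi(a,a')$ be the probability that $G_\tau(x)>G_{\tau'}(x)$ when the types have $a$ and $a'$ stars. We pass from $a$ to $a+1$ stars by turning a uniform non-star coordinate $i$ of $\tau$ into a star. This replaces $G_\tau$ by a pointwise maximum, so a true comparison stays true.

Suppose $E_i$ holds. This event does not depend on the signs $\tau_i$ and $\tau'_i$. With probability $\frac14$, we have $\tau'_i=-1$ and $\tau_i$ is the sign for which the comparison is false. The new star then makes it true. Hence
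$$\Phi(a+1,a')-\Phi(a,a')\ge\frac1{4n}\sum_i\Pr[E_i\mid a,a'].$$
Adding a star to $\tau'$ gives, in the same way,
$$\Phi(a,a')-\Phi(a,a'+1)\ge\frac1{4n}\sum_i\Pr[F_i\mid a,a'].$$
When we average over $0\le a,a'<q$, each left-hand side telescopes to at most $1/q$. The sum in the statement is thus at most $8n/q\le64/\varepsilon$. ∎

Let $w(s)=\min(s,k-1-s)$ be the distance of a coordinate $s$ from the boundary.

**Lemma 6.5.** For every $i$, we have $\mathbb E\big[w(x_i)\,[i\text{ is tied}]\big]\le2\Pr[i\text{ is pivotal}]$.

*Proof.* Fix $\tau,\tau'$ with $i\notin A\cup A'$, and a line of dimension $i$. Along this line, $u^+$ and $v^+$ increase, while $u^-$ and $v^-$ decrease. So $B_1=[u^+>v^-]$ is nondecreasing and $B_2=[u^->v^+]$ is nonincreasing.

Suppose $i$ is tied at a coordinate $s$ with $w(s)>0$. By Lemma 4.4,
$$u^+(s+1)>v^-(s)>v^-(s+1)\qquad\text{and}\qquad v^-(s-1)>u^+(s)>u^+(s-1).$$
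Thus $B_1$ is false before $s$ and true after $s$. This can happen for at most two values of $s$.

If $B_2$ is true at $s$, then $i$ is pivotal at all coordinates before $s$. Otherwise, it is pivotal at all coordinates after $s$. Either way, the line has at least $w(s)$ pivotal points. Averaging over lines and types proves the claim. ∎

**Lemma 6.6.** Suppose the scheme has cost $C$, with $\log(C+1)\le(1-\frac{3\varepsilon}4)n$. Fix a router $x$ and a set $I\subseteq[n]$ with $|I|\ge(1-\frac{3\varepsilon}8)n$. Then
$$\sum_{i\in I}\Pr[i\text{ is tied}\mid x]\ge\frac{\varepsilon^2n^2}{16(C+n)}.$$

*Proof.* Let $Y$ be the position of $G_\tau$ at $x$. Let $Y_i$ count the channels leaving $x$ in dimension $i$ that are at most $G_\tau(x)$. Then $Y$ takes at most $C+1$ values and determines every $Y_i$.

First fix the star set $A$, which has fewer than $\varepsilon n/8$ elements. The remaining signs are independent and uniform, so their Shannon entropies satisfy
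$$\sum_{i\in I\setminus A}H(\tau_i\mid Y_i)\ge\sum_{i\in I\setminus A}H(\tau_i\mid Y)\ge|I\setminus A|-\log(C+1)\ge\frac{\varepsilon n}4.$$
Let $\mu^\pm_{i,A}$ be the law of $Y_i$ given $A$ and $\tau_i=\pm1$, and let it be zero if $i\in A$. The binary entropy function satisfies $H_2(p)\le2\sqrt{p(1-p)}$ [Lin91]. For $i\notin A$, this gives
$$H(\tau_i\mid Y_i)\le\sum_y\sqrt{\mu^+_{i,A}(y)\,\mu^-_{i,A}(y)}.$$

Now let $\mu_i^\pm=\mathbb E_A\,\mu^\pm_{i,A}$. Averaging over $A$ and applying Cauchy–Schwarz, we obtain
$$\sum_{i\in I}\sum_y\sqrt{\mu_i^+(y)\,\mu_i^-(y)}\ge\frac{\varepsilon n}4.$$
This sum has at most $C+n$ nonzero terms. Since $\tau$ and $\tau'$ are independent, $\Pr[i\text{ is tied}\mid x]=\sum_y\mu_i^+(y)\mu_i^-(y)$. A second application of Cauchy–Schwarz finishes the proof. ∎

*Proof of Theorem 6.3.* The upper bounds are (1). By (2), it suffices to prove the lower bound for meshes. Take a scheme of cost $C$.

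If $k<32/\varepsilon$, Proposition 6.2 applies. If $n$ is bounded in terms of $\varepsilon$, then so is $k$, and the claim is trivial. If $C>n^2k$, we are done. We may therefore assume that $k\ge32/\varepsilon$ and that
$$\log(C+1)\le(1-\varepsilon)n+2\log n+1\le(1-\tfrac{3\varepsilon}4)n.$$

Let $I(x)=\{i: w(x_i)\ge\varepsilon k/16\}$. At most $\varepsilon k/8+2\le3\varepsilon k/16$ coordinates $s$ have $w(s)<\varepsilon k/16$. By Markov's inequality, $|I(x)|\ge(1-\frac{3\varepsilon}8)n$ for at least half of the routers. Lemmas 6.4–6.6 then give
$$\frac12\cdot\frac{\varepsilon k}{16}\cdot\frac{\varepsilon^2n^2}{16(C+n)}\ \le\ \sum_i\mathbb E\big[w(x_i)\,[i\text{ is tied}]\big]\ \le\ \frac{128}\varepsilon.$$
Every link carries a channel, so $C\ge n$. Hence $C\ge2^{-17}\varepsilon^4n^2k$. ∎

## 7 Related Work

**Acyclic schemes.** The closest works are those of Linder and Harden [LH91] and of Ebrahimi and Daneshtalab [ED17], discussed in the introduction. Our tree schemes iterate the familiar double-y construction, and our torus scheme adds the levels of [LH91]. We claim no novelty for these ingredients; the main contribution is the matching lower bounds.

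For hypercubes, Lin and Lin [LL94] use about $n/2$ channels per link. Proposition 6.2 shows that no acyclic scheme improves on this by more than a factor of about two. Acyclicity remains a standard certificate in current designs [DS26, IH26]. The table below summarizes the costs per router.

| Network | Radix | Classical acyclic schemes | Optimum (this paper) |
|---|---|---|---|
| Mesh | sufficiently large | $(n+1)2^{n-1}$ | $2^{n+1}-2$ |
| Mesh | $k\ge2^n$ | $(n+1)2^{n-1}$ | $\Theta(2^n)$ |
| Torus | sufficiently large | $\Theta(n^22^n)$ | $(1+o(1))\,n2^n$ |
| Torus | $k\ge n2^n$ | $\Theta(n^22^n)$ | $\Theta(n2^n)$ |
| Mesh, torus | $k\le2^{(1-\varepsilon)n}$ | $O(n^2k)$ | $\Theta_\varepsilon(n^2k)$ |

**Schemes with cyclic dependencies.** Duato [Dua93] showed that cycles are harmless if packets can always fall back on suitable escape channels. Fully adaptive schemes of this kind use a constant number of channels per link, on meshes [SS93, SJ93] and on tori [BGPS92]. They lie outside Definition 3.1. Theorems 5.4 and 5.7 show that their cyclic dependencies are unavoidable.

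**Other lower bounds.** Cypher and Gravano [CG94] prove that minimal packet routing on rings and tori needs three queues at some router. Bermond et al. [BDFP03] bound the buffers needed to serve all shortest paths of grids, tori, and hypercubes, for the specific method of acyclic orientations. Štefankovič [Šte00] shows that this method is not always optimal. Mendlovic and Matias [MM25] characterize the networks that admit some deadlock-free routing without virtual channels.

**Techniques.** Several of our arguments adapt known ideas.

- Labeling a point by the worst monotone path that reaches it goes back to Seidenberg's proof of the Erdős–Szekeres theorem [Sei59].
- The closed walk in Lemma 5.2 is a zero cycle in the sense of Karp, Miller, and Winograd [KMW67].
- The count of a quarter of all turns in Proposition 6.2 is that of Glass and Ni [GN94].
- Lemma 6.4 is a discrete form of the Margulis–Russo formula [Rus81].
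- The entropy step in Lemma 6.6 follows the proof of Chang's inequality in [IMR14].

## 8 Closing Remarks

We have determined the number of virtual channels needed for fully adaptive routing with acyclic dependencies. The answer is exact on meshes of large radix, asymptotically exact on tori of large radix, and tight up to constant factors for $k\le2^{(1-\varepsilon)n}$. Tree schemes are optimal on one side of the threshold $k\approx2^n$, and hop counting is optimal on the other.

Some finer questions remain open. Within the window $2^{(1-\varepsilon)n}<k<2^n$, inequality (1) and Theorem 6.1 determine $M(n,k)$ only up to a factor $O(n^2)$. We have not determined the lower-order terms of $T(n,k)$. It would also be interesting to find the least radix from which $M(n,k)=2^{n+1}-2$ holds.
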